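\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\uQ}{\underline{\mathscr{Q}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{A decomposition theorem for anisotropic Lefschetz modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

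\begin{abstract}
Amini, Huh, and Larson proved a decomposition theorem for modules satisfying Poincar\'e duality, the hard Lefschetz property, and the Hodge--Riemann relations. We show that the signs in the Hodge--Riemann relations are not needed: it suffices that the primitive forms be anisotropic. For one explicit class of sign sequences the Lefschetz element of the base must be taken generic. Up to a trivial summand, no weaker condition on the signatures suffices. We also determine the fields of characteristic zero over which anisotropy implies the relative hard Lefschetz theorem. The proofs are elementary and do not use degenerations of Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a commutative graded real algebra $A=\bigoplus_{k\ge0}A^k$ of finite dimension, together with an open convex cone $\varnothing\neq\K_A\subseteq A^1$. We consider a finite-dimensional graded $A$-module $M=\bigoplus_{k\ge0}M^k$ with a symmetric bilinear form $\Q$ for which every element of $A$ is self-adjoint. Given an integer $d$ and a self-adjoint operator $L$ of degree one, the \emph{primitive subspaces} and \emph{primitive forms} of $L$ are
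\[
\Pi^k=\ker\big(M^k\xrightarrow{L^{d-2k+1}}M^{d-k+1}\big),\qquad q_k(x,y)=\Q(x,L^{d-2k}y)\ \text{ for } x,y\in\Pi^k,
\]
where $k\le d/2$. We put $\Pi^k=0$ for $k>d/2$. We call $(M,\Q)$ an \emph{anisotropic Lefschetz module} of degree $d$ over $(A,\K_A)$ if the following hold for all $L\in\K_A$ and $k\le d/2$:
\begin{enumerate}\itemsep 3pt
\item[(PD)] The form $\Q$ is nondegenerate, and $\Q(M^i,M^j)=0$ for $i+j\ne d$.
\item[(HL)] The map $L^{d-2k}\colon M^k\to M^{d-k}$ is bijective.
\item[(AN)] We have $q_k(x,x)\neq0$ for every nonzero $x\in\Pi^k$.
\end{enumerate}
An operator $L$ is \emph{definite} if it satisfies (HL) and each $q_k$ is positive or negative definite. Over $\R$, this is equivalent to (HL) and (AN). We write $\epsilon_k=\pm1$ for the sign of $q_k$, with $\epsilon_k=0$ if $\Pi^k=0$. The signatures of the $q_k$ are constant in any connected family of operators satisfying (HL), so the $\epsilon_k$ do not depend on $L\in\K_A$.

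The \emph{Lefschetz modules} of Amini, Huh, and Larson \cite{AHL} are those satisfying the Hodge--Riemann relations $\epsilon_k\in\{0,(-1)^k\}$. For these they prove a \emph{decomposition package}, modeled on the decomposition theorem for projective morphisms. We prove it for every sequence of signs. All sequences occur, already for Gorenstein algebras (Example~\ref{ex:signs}). Only one feature of the sequence affects the result: we call the signs \emph{exceptional} if
\[
d\text{ is even}\quad\text{and}\quad\epsilon_{d/2-1}\,\epsilon_{d/2}=1 .
\]
The Hodge--Riemann signs are never exceptional.

Let $\ell$ be an operator of degree one. A \emph{string} is a nonzero cyclic graded $\R[\ell]$-module, and its \emph{level} is the sum of its lowest and highest degrees. Decompose $M$ into strings, and let $P_j$ be the sum of those of level at most $j$. This is the \emph{perverse filtration} of $\ell$. We write $\Gr^{\bullet,j}=P_j/P_{j-1}$, and $\Gr^{i,j}$ for its part of degree $i$.

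As in \cite{AHL}, let $B\subseteq A$ be a subalgebra generated by elements of $\overline{\K}_A$, and let $\K_B$ be the interior of $\overline{\K}_A\cap B^1$ in $B^1$. Call $\ell\in B^1$ \emph{generic} if every map $\ell^e\colon M^k\to M^{k+e}$ has the largest rank attained on $B^1$. The generic elements of $\K_B$ form a dense open subset $\K_B^\circ$. In the next three theorems, $(M,\Q)$ is an anisotropic Lefschetz module of degree $d$.

\begin{theorem}[Perverse filtration]\label{thm:P}
All elements of $\K_B^\circ$ have the same perverse filtration $P$, and it is a filtration by $B$-submodules. If the signs are not exceptional, then $\K_B^\circ=\K_B$.
\end{theorem}

Let $C$ be a graded subalgebra of $A$ that contains $B$ and preserves $P$, for instance $C=B$. Homomorphisms preserve degrees, and $N[-k]^i=N^{i-k}$. Write
\[
M\simeq\bigoplus_\alpha\bigoplus_kN_\alpha[-k]^{\oplus m(\alpha,k)},
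\]
where the $N_\alpha$ are pairwise nonisomorphic indecomposable graded $C$-modules with lowest degree $0$ and highest degree $d(\alpha)$. Let $k(\alpha)$ be the least $k$ with $m(\alpha,k)\ne0$.

\begin{theorem}[Decomposition]\label{thm:D}
The following hold for all $\alpha$ and $\beta$.
\begin{enumerate}\itemsep 3pt
\item (\emph{Simplicity}) The algebra $\End_C(N_\alpha)$ is $\R$, $\mathbb C$, or $\mathbb H$. If $d(\alpha)\le d(\beta)+2k$, then $\Hom_C(N_\alpha,N_\beta[-k])=0$ unless $\alpha=\beta$ and $k=0$.
\item (\emph{Duality}) The $C$-invariant symmetric forms on $N_\alpha$ that vanish on $N_\alpha^i\times N_\alpha^j$ for $i+j\ne d(\alpha)$ are the multiples of one nondegenerate form $\Q_\alpha$.
\item (\emph{Hard Lefschetz}) Every $\ell\in\K_B^\circ$ satisfies (HL) on $N_\alpha$ in degree $d(\alpha)$.
\item (\emph{Anisotropy}) We can choose $\Q_\alpha$ so that, for every $\ell\in\K_B^\circ$, each nonzero primitive subspace of $N_\alpha$, say of degree $i$, is definite of sign $\epsilon_{i+k(\alpha)}$.
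\end{enumerate}
\end{theorem}

An element $\eta\in A^1$ induces maps $\eta*\colon\Gr^{i,j}\to\Gr^{i+1,j+2}$, and $\Q$ induces a perfect pairing $\uQ$ between $\Gr^{i,j}$ and $\Gr^{d-i,2d-j}$ (Lemma~\ref{lem:P}). For $j\le d$, let $\Prim^j_\eta$ be the kernel of $\eta^{d-j+1}*$ on $\Gr^{\bullet,j}$.

\begin{theorem}[Relative hard Lefschetz and relative anisotropy]\label{thm:R}
Let $\eta\in\K_A+B^1$. For every $j\le d$,
\begin{equation}\tag{RHL}
\eta^{d-j}*\colon\Gr^{\bullet,j}\longrightarrow\Gr^{\bullet+d-j,2d-j}\quad\text{is bijective.}
\end{equation}
The form $\uQ(x,\eta^{d-j}*y)$ on $\Prim^j_\eta$ satisfies (PD) in degree $j$. Every $\ell\in\K_B^\circ$ is definite for this form, with sign $\epsilon_i$ on each nonzero primitive subspace of degree $i$.
\end{theorem}

For the Hodge--Riemann signs, these statements give \cite[Theorems 1.2--1.5, 1.7, 1.9, and 1.12]{AHL}; see Remark~\ref{rem:C}. We deduce them from a result about a single ray.

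\begin{theorem}\label{thm:ray}
Let $(M,\Q)$ satisfy (PD) over a field $\Bbbk$ of characteristic zero, and let $\ell,\eta$ be commuting self-adjoint operators of degree one. Assume that either
\begin{enumerate}
\item[(a)] $\Bbbk$ is ordered, and $\ell+s\eta$ is definite for all sufficiently small $s>0$; or
\item[(b)] $\ell+s\eta$ satisfies (HL) for some $s\in\Bbbk$, and $\dim M^k\le\dim M^{k-1}+1$ for all $k$.
\end{enumerate}
Then (RHL) holds for the perverse filtration of $\ell$. In case (a), the operator $\ell+\eta*$ is definite on $(\Gr,\uQ)$, with the same signs as $\ell+s\eta$ for small $s>0$.
\end{theorem}

The hypothesis (AN) and the restriction to $\K_B^\circ$ are both sharp.

\begin{theorem}[Sharpness]\label{thm:sharp}
Fix $d$, and prescribe a dimension and a signature for each primitive form $q_k$.
\begin{enumerate}\itemsep 3pt
\item Suppose that some $q_k$ is indefinite, with $k<d/2$ or $\Pi^{k-1}\ne0$. Then there is a module with these data, satisfying (PD) and (HL), for which simplicity fails for one choice of $B$ and (RHL) fails for another.
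\item Suppose that the $q_k$ are definite with exceptional signs. Then there is an anisotropic Lefschetz module with these data, and a choice of $B$, for which Theorem~\ref{thm:D}(3) fails at some point of $\K_B$.
\end{enumerate}
\end{theorem}

The case omitted from (1) is trivial: if $d$ is even and $\Pi^{d/2-1}=0$, then $\Pi^{d/2}$ is an orthogonal summand annihilated by $A^1$, by \eqref{eq:tri} below.

Condition (AN) makes sense over any field, so one may hope for a decomposition theorem with no positivity at all. This is false over $\mathbb Q$, and we can say exactly when its relative hard Lefschetz part is true. Recall that a field is \emph{Euclidean} if it is ordered and its positive elements are squares.

\begin{theorem}[Fields]\label{thm:fields}
For a field $\Bbbk$ of characteristic zero, the following are equivalent.
\begin{enumerate}
\item Whenever $(M,\Q)$ satisfies (PD) over $\Bbbk$, and $\ell,\eta$ are commuting self-adjoint operators of degree one such that $\ell+s\eta$ satisfies (HL) and (AN) for every nonzero square $s$, the property (RHL) holds.
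\item The field $\Bbbk$ is Euclidean or quadratically closed.
\end{enumerate}
\end{theorem}

Section~\ref{sec:examples} contains examples and the proof of Theorem~\ref{thm:sharp}. Section~\ref{sec:practice} gives consequences of the main results, including Theorem~\ref{thm:fields}. Theorems~\ref{thm:P}--\ref{thm:ray} are proved in Sections~\ref{sec:perverse}--\ref{sec:proof}.

The argument of \cite{AHL} has two inputs from the theory of degenerations of Hodge structures: the theorem of Cattani and Kaplan on weight filtrations \cite{CK}, and the descent lemma \cite{CKS,KK}. Both fail for anisotropic Lefschetz modules in general (Example~\ref{ex:exceptional}), and we use neither. The Hodge--Riemann relations are also assumed in the subsequent extension of \cite{AHL} to noncommutative algebras \cite{AE}, and in the work of Hu \cite{Hu} and of Li and Zheng \cite{LZ} on nef classes. Anisotropy has served as a substitute for positivity in proofs of the absolute hard Lefschetz property, notably in \cite{PP}.

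Our method is to differentiate a frame adapted to $\ell+s\eta$. This idea comes from Schmid's proof of the $\mathrm{SL}_2$-orbit theorem \cite{Sch}, and \eqref{eq:ode} is a form of the differential equation used there. In our setting the Hodge metric is indefinite. Its role is taken by a trace identity that needs definiteness only on the centralizer of the Lefschetz $\mathfrak{sl}_2$-triple. Our second use of that identity is in the spirit of the criteria for rectangular nilpotent pairs in \cite{Pan}. The passage from Theorem~\ref{thm:R} to Theorem~\ref{thm:D} follows Deligne \cite{Del} and \cite[Section 6]{AHL}.

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:signs}
Choose $n\ge1$ and arbitrary signs $\epsilon_k=\pm1$ for $0\le k\le d/2$. Set
\[
F=\sum_{0\le k\le d/2}\epsilon_kc_k\,w_0^{d-2k}(w_1^2+\dots+w_n^2)^k,\qquad 0<c_0\ll c_1\ll\cdots .
\]
Let $M=A=\R[\partial_0,\dots,\partial_n]/\ann(F)$, with $\Q(f,g)=fgF$ in complementary degrees. Consider the form $\Q(f,\partial_0^{d-2k}g)$ on polynomials of degree $k$. On the multiples of $\partial_0$ it is the corresponding form for $k-1$. The constant $c_k$ occurs only in the block of polynomials in $\partial_1,\dots,\partial_n$, which is a positive multiple of $\epsilon_kc_k\int_{S^{n-1}}fg$. Taking Schur complements, we see that $\partial_0$ is definite with signs $\epsilon_k$. Definiteness is an open condition, so $M$ is an anisotropic Lefschetz module for some cone containing $\partial_0$.
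\end{example}

In the next three examples, $A$ is a polynomial ring $\R[\ell,\eta]$ truncated in high degree.

\begin{example}\label{ex:exceptional}
Let $M=\R[\ell,\eta]/(\ell\eta,\ell^2-\eta^2)$, let $\Q(x,y)$ be the coefficient of $\eta^2$ in $xy$, and let $\K_A=\R\ell+\R_{>0}\eta$. Since $\Q$ is positive definite on $M^1$, this module is anisotropic with $\epsilon_0=\epsilon_1=1$. For $B=\R[\ell]$ we have $\K_B=\R\ell$, and (HL) on the summand $B\cdot1$ fails at $0\in\K_B$. In particular, the conclusion of the Cattani--Kaplan theorem fails. So does that of the descent lemma: the elements $\eta\pm\ell$ lie in $\K_A$, but $\eta-\ell$ acts as zero on $M/\ann(\eta+\ell)$.
\end{example}

\begin{example}\label{ex:dual}
For $n\ge1$, let $M=\R[\eta,\varepsilon]/(\eta^{n+1},\varepsilon^2)$ with $\deg\varepsilon=0$, let $\ell$ act as $\varepsilon\eta$, and let $\Q(x,y)$ be the coefficient of $\varepsilon\eta^n$ in $xy$. Then (PD) and (HL) hold in degree $n$ for $\K_A=\R_{>0}\ell+\R_{>0}\eta$. The only nonzero primitive subspace is $M^0$, of signature $(1,1)$. Since $\End_A(M)=\R[\varepsilon]/(\varepsilon^2)$, the module is indecomposable and simplicity fails for $B=A$. For $B=\R[\ell]$, we have $\varepsilon\in P_0$ and $\eta^n\varepsilon\in P_{2n-1}$, so (RHL) fails.
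\end{example}

\begin{example}\label{ex:conic}
Let $M=\R[\ell,\eta,z]/(\ell^2,z^2,\ell\eta,z\eta,\ell z-\eta^2)$, let $\Q(x,y)$ be the coefficient of $\eta^2$ in $xy$, and let $\K_A$ be as in Example~\ref{ex:dual}. Then (PD) and (HL) hold in degree $2$, and $q_0,q_1$ have signatures $(1,0),(1,1)$. The algebra $\End_A(M)$ is spanned by the identity and the nilpotent map $z\mapsto\ell$, so simplicity fails for $B=A$. For $B=\R[\ell]$, the element $1$ has nonzero class in $\Gr^{0,1}$ and $\eta\cdot 1\in P_2$, so (RHL) fails.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (1), use Example~\ref{ex:dual} with $n=d-2k$ if $k<d/2$, and Example~\ref{ex:conic} if $k=d/2$. For (2), use Example~\ref{ex:exceptional}. Shift the example so that it has degree $d$, and negate $\Q$ if necessary. Then add orthogonal summands $(\R[\eta]/\eta^{d-2i+1})[-i]$, with $\ell=0$ and forms of suitable signs, to reach the prescribed data. Each failure persists under direct sums.
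\end{proof}

\begin{example}\label{ex:field}
Let $\Bbbk$ have characteristic zero, and suppose that neither $z$ nor $z(z-3)$ is a square in $\Bbbk$. For instance, take $\Bbbk=\mathbb Q$ and $z=2$. Let $M^0$ have basis $x,y$, let $M^2$ be its dual, and let $M^1$ have basis $\ell x,\ell y,\eta x,\eta y$ with Gram matrix
\[
\begin{pmatrix}0&0&0&1\\0&1&1&0\\0&1&4-z&0\\1&0&0&0\end{pmatrix},
\]
whose determinant is $z-3\neq0$. Define $\ell,\eta\colon M^1\to M^2$ as the adjoints of $\ell,\eta\colon M^0\to M^1$. The operators commute because the off-diagonal $2\times2$ block is symmetric. For $L=\ell+s\eta$ with $s\ne0$, the form $q_0$ has determinant $-zs^2$. Hence (HL) holds, and $q_1$ has determinant $-z(z-3)$ modulo squares. Both binary forms are therefore anisotropic. However, $\Gr^{\bullet,1}$ is the single string with basis $x,\ell x$, and $\Q(\ell x,\eta x)=0$. Since $\uQ$ is perfect, $\eta*x=0$, and (RHL) fails.
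\end{example}

\section{The anisotropic package in practice}\label{sec:practice}

\subsection{Hodge--Riemann relations}
Although we do not assume the Hodge--Riemann relations, they hold on every summand that is not centered at $d/2$.

\begin{corollary}
Take $C=B$, and suppose that $m(\alpha,k)\ne0$ for some $k$ with $d(\alpha)+2k\ne d$. Then $\Q_\alpha$ or $-\Q_\alpha$ satisfies the Hodge--Riemann relations for all $\ell\in\K_B^\circ$.
\end{corollary}

\begin{proof}
Fix $\eta\in\K_A$. By Lemma~\ref{lem:split}, $N=N_\alpha[-k(\alpha)]$ is a summand of $\Prim^j_\eta$ for some $j<d$. The degrees of the nonzero primitive subspaces of $N$ form an interval, since by \eqref{eq:tri} a gap would decompose $N$ over $B$. Suppose that $i$ and $i+1$ lie in this interval. Let $0\ne x\in N^i$ be primitive, and put $a=j-2i>0$ and $c=d-j>0$. By the binomial theorem, $x$ and $y=c\,\ell x-a\,\eta*x$ are primitive for $\ell+\eta*$ on $\Gr$, and
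\[
q_{i+1}(y,y)=-\frac{ac}{a+c-1}\,q_i(x,x).
\]
Theorem~\ref{thm:ray} gives $\epsilon_{i+1}=-\epsilon_i$. Now apply Theorem~\ref{thm:D}(4).
\end{proof}

\subsection{Gorenstein algebras in two variables}
Let $M$ be a graded Artinian Gorenstein quotient of $\Bbbk[\ell,\eta]$ of socle degree $d$, in characteristic zero. A general linear form satisfies (HL), and the Hilbert function increases by at most one at each step; see \cite[Section 1]{AIK}. By Theorem~\ref{thm:ray}(b), \emph{every} basis $\ell,\eta$ of the linear forms satisfies (RHL).

It follows that $\Gr$ is a direct sum of modules $(\Bbbk[\ell,\eta]/(\ell^{p_r},\eta^{n_r}))[-i_r]$ with $p_r+n_r=d-2i_r+2$. Since $M/\ell M$ is a quotient of $\Bbbk[\eta]$, exactly one string starts in each degree of an interval. We may therefore order the summands so that $i_{r+1}=i_r+n_r$, which gives
\[
p_r=p_{r+1}+n_r+n_{r+1}.
\]
This is the constraint on the Jordan type $(p_1^{n_1},p_2^{n_2},\dots)$ of $\ell$ found by Altafi, Iarrobino, and Khatami \cite{AIK} by a different method.

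\subsection{Other fields}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Anisotropic forms are definite over a Euclidean field, and have dimension at most one over a quadratically closed field. So (2) implies (1) by Theorem~\ref{thm:ray}.

Suppose that (2) fails. It suffices to find $z$ as in Example~\ref{ex:field}. If $3+r^2$ is a nonsquare for some $r\neq0$, take $z=3+r^2$. Otherwise $12$, and hence $3$, is a square. Then $3(1+r^2)=3+(r\sqrt3)^2$ shows that $1+r^2$ is always a square, so every sum of squares is a square. Every element is a difference of squares and $\Bbbk$ is not quadratically closed, so $-1$ is not a square. As $\Bbbk$ is not Euclidean, there is $w$ such that neither $w$ nor $-w$ is a square. Take $z=w/(1+w^2)$. Then
\[
3-z=\frac{(6w-1)^2+35}{12(1+w^2)}
\]
is a nonzero square, so $z$ and $z(z-3)$ equal $w$ and $-w$ modulo squares.
\end{proof}

\section{The perverse filtration}\label{sec:perverse}

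In this section and the next, $\Bbbk$ has characteristic zero, $(M,\Q)$ satisfies (PD), and $\ell,\eta$ are commuting self-adjoint operators of degree one.

\subsection{Strings}
A finite-dimensional graded $\Bbbk[\ell]$-module is \emph{pure of level $j$} if it is a direct sum of strings of level $j$. Equivalently, $\ell$ satisfies (HL) on it in degree $j$. The following facts are standard; compare \cite[Section 4]{AHL}.

\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}
\item A $\Bbbk[\ell]$-linear map of degree $r$ between finite-dimensional graded modules sends $P_j$ into $P_{j+2r}$. In particular, $P$ does not depend on the decomposition into strings.
\item The perverse filtration is the only finite increasing filtration $F$ by graded $\Bbbk[\ell]$-submodules such that each $F_j/F_{j-1}$ is pure of level $j$.
\item We have $P_j^\perp=P_{2d-j-1}$ in $M$. Thus $\Q$ induces perfect pairings between $\Gr^{i,j}$ and $\Gr^{d-i,2d-j}$, which together define a form $\uQ$ on $\Gr$.
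\end{enumerate}
\end{lemma}

\begin{proof}
The image of a nonzero homomorphism of strings $S\to S'$ contains the lowest degree of $S$ and the highest degree of $S'$. Hence the level of $S'$ is at most that of $S$, and (1) follows by shifting.

For (2), let $x\in F_j$, of degree $k$, lift a generator of a string in a decomposition of $F_j/F_{j-1}$. Then $\ell^{j-2k+1}x\in F_{j-1}$. The map $\ell^{j-2k+1}$ from degree $k$ to degree $j-k+1$ is surjective on each string of level less than $j$, and hence on $F_{j-1}$. So we can correct $x$ to make $\ell^{j-2k+1}x=0$. Therefore $F$ splits over $\Bbbk[\ell]$, and $F=P$.

For (3), the form $\Q$ identifies $M$ with its dual, graded so that the dual of $M^k$ has degree $d-k$. The dual of a string of level $j$ then has level $2d-j$, and we apply (1).
\end{proof}

\subsection{Deligne's splitting}
We include the proof of the following result of Deligne \cite{Del}.

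\begin{lemma}\label{lem:split}
Let $C$ be a graded algebra of operators that commute with $\eta$ and preserve $P$. If (RHL) holds, then there are isomorphisms of graded $C$-modules
\[
M\simeq\Gr\simeq\bigoplus_{j\le d}\ \bigoplus_{0\le i\le d-j}\Prim^j_\eta[-i].
\]
\end{lemma}

\begin{proof}
The second isomorphism is the Lefschetz decomposition for $\eta*$. For $j\le d$, consider the graded $C$-module
\[
D^j=\{x\in P_j:\eta^ix\in P_{d+i-1}\text{ for all }i>d-j\}.
\]
It maps to $\Prim^j_\eta$. If $x\in P_{d-i}\setminus P_{d-i-1}$ with $i>d-j$, then $\eta^ix\notin P_{d+i-1}$ by (RHL), so this map is injective.

Let $x\in P_j$ lift an element of $\Prim^j_\eta$. Then $\eta^ix\in P_{d+i}$ for $i=d-j+1$. Whenever $\eta^ix\in P_{d+i}$, (RHL) lets us subtract an element of $P_{d-i}$ from $x$ to obtain $\eta^ix\in P_{d+i-1}$, and hence $\eta^{i+1}x\in P_{d+i+1}$. This does not disturb the conditions for smaller exponents. Repeating the step gives a lift in $D^j$. Thus $D^j\simeq\Prim^j_\eta$, and $M$ is the direct sum of the $\eta^iD^j$ with $0\le i\le d-j$, as one checks on $\Gr$.
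\end{proof}

\subsection{Operators commuting with a Lefschetz operator}
Let $L,E$ be commuting self-adjoint operators of degree one, where $L$ satisfies (HL). Let $x\in\Pi^k$ and $n=d-2k$. Since $L^{n+1}Ex=0$, the Lefschetz decomposition of $Ex$ has at most three terms:
\begin{equation}\label{eq:tri}
Ex=E_k^+x+LE_k^0x+L^2E_k^-x,\qquad E_k^{\pm}x\in\Pi^{k\pm1},\quad E_k^0x\in\Pi^k.
\end{equation}
We set $E_k^0=0$ if $n=0$. For $y\in\Pi^k$ with $n\ge1$, and for $z\in\Pi^{k+1}$ with $n\ge2$, we have
\[
q_k(E_k^0x,y)=\Q(Ex,L^{n-1}y),\qquad q_{k+1}(E_k^+x,z)=\Q(Ex,L^{n-2}z)=q_k(x,E_{k+1}^-z).
\]
Thus $E_k^0$ is self-adjoint, and $E_{k+1}^-$ is the adjoint of $E_k^+$, for the primitive forms.

\section{Relative hard Lefschetz property and relative anisotropy}\label{sec:relative}

We now prove Theorem~\ref{thm:ray}. Regard $s$ as a variable, and set
\[
L=\ell+s\eta,\qquad E=s\eta,\qquad s=u^2 .
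\]

\subsection{A moving frame}
The operator $L$ satisfies (HL) over $\Bbbk(s)$. Choose an orthogonal basis of each of its primitive subspaces over $\Bbbk(s)$. For a basis vector $e\in\Pi^k$, write $q_k(e,e)=cs^m(1+sf)$ with $c\in\Bbbk^\times$ and $f\in\Bbbk[[s]]$. In case (a), specializing to small $s>0$ shows that $c$ has the sign $\epsilon_k$. Since $s^m(1+sf)$ is a square in $\Bbbk((u))$, we may rescale $e$ over $\Bbbk((u))$ so that $q_k(e,e)=c$.

Let $V$ be the $\Bbbk$-span of all the vectors $L^ie$. Then $M((u))=V((u))$, the form $\Q$ takes values in $\Bbbk$ on $V$, and $L$ preserves $V$. The primitive forms of $L$ on $V$ are definite of signs $\epsilon_k$ in case (a), and nondegenerate of dimension at most one in case (b). In both cases they are anisotropic.

Let $H$ act as $2k-d$ in degree $k$, and let $\Lambda\in\End(V)$ be the unique operator of degree $-1$ with $[L,\Lambda]=H$. By uniqueness, $\Lambda$ is self-adjoint.

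\begin{lemma}\label{lem:compact}
Let $\Omega\in\End(V)$ be skew-adjoint of degree zero and commute with $L$. If $\tr\Omega^2$ is a nonnegative rational number, then $\Omega=0$.
\end{lemma}

\begin{proof}
The operator $\Omega$ is determined by its restrictions $\Omega_k$ to the $\Pi^k$, which are skew-adjoint for $q_k$. In case (b) they vanish. In case (a), we have $\tr\Omega_k^2<0$ unless $\Omega_k=0$, and $\tr\Omega^2=\sum_k(d-2k+1)\tr\Omega_k^2$.
\end{proof}

\subsection{The trace identity}
The derivation $s\frac{d}{ds}=\frac u2\frac d{du}$ acts coefficientwise on $M((u))$ and on $V((u))$. This gives two operators $\nabla$ and $\theta$, respectively, on the same space. Both satisfy the Leibniz rule and are compatible with $\Q$. Hence
\[
Z=\nabla-\theta
\]
is $\Bbbk((u))$-linear, of degree zero, and skew-adjoint. From now on we expand linear operators as series in $\End(V)((u))$, and a dot denotes $s\frac d{ds}$ applied to such a series. In this expansion $L,H,\Lambda$ are constant. Since $\nabla$ commutes with $\ell$ and $\eta$, we have $[\nabla,L]=[\nabla,E]=E$, that is,
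\begin{equation}\label{eq:ode}
[Z,L]=E,\qquad [Z,E]=E-\dot E .
\end{equation}

Set $T=\frac12[E,\Lambda]$ and $\Omega=Z-T$. Both are skew-adjoint of degree zero. Since $E$ commutes with $L$, we have $[T,L]=\frac12[H,E]=E$. Thus $\Omega$ commutes with $L$ and $H$, and hence with $\Lambda$. It follows that $\tr(\Omega T)=\frac12\tr(E[\Lambda,\Omega])=0$. By \eqref{eq:ode},
\[
2\tr(ZT)=\tr([Z,E]\Lambda)=\tr([Z-\dot Z,L]\Lambda)=\tr((Z-\dot Z)H).
\]
As $\tr\Omega^2=\tr(\Omega Z)=\tr Z^2-\tr(ZT)$, we obtain
\begin{equation}\label{eq:trace}
\tr\Omega^2=\tr Z^2-\tfrac12\tr\big((Z-\dot Z)H\big).
\end{equation}

\begin{proposition}\label{prop:regular}
The series $Z$ has no pole at $u=0$.
\end{proposition}

\begin{proof}
Suppose that $Z$ has a pole of order $p>0$. Then $E=[Z,L]$, $T$, and $\Omega$ have poles of order at most $p$. We indicate the coefficient of $u^{-p}$ by a hat.

For large $c$ and $c'$ we have $V\subseteq u^{-c}M[[u]]\subseteq u^{-c'}V[[u]]$, and $\nabla$ preserves the middle term. For $v\in V$, the coefficient of $u^{-rp}$ in $\nabla^rv$ is $\hat Z^rv$. Hence $\hat Z$ is nilpotent. The coefficient of $u^{-2p}$ in \eqref{eq:trace} now gives $\tr\hat\Omega^2=\tr\hat Z^2=0$, so $\hat\Omega=0$ by Lemma~\ref{lem:compact}. Together with \eqref{eq:ode}, this gives
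\[
\hat Z=\tfrac12[\hat E,\Lambda],\qquad[\hat Z,L]=\hat E,\qquad[\hat Z,\hat E]=0 .
\]
The operator $\hat E$ is self-adjoint and commutes with $L$. We show by induction on $k$ that it vanishes on $\Pi^k\subseteq V$. This gives $\hat E=0$ and $\hat Z=0$, a contradiction.

By induction $\hat E_{k-1}^+=0$, so its adjoint $\hat E_k^-$ vanishes. If $n=d-2k$ is zero, we are done. Otherwise, for $x\in\Pi^k$, formula \eqref{eq:tri} gives
\[
\hat Zx=-\tfrac12\Lambda L\hat E_k^0x=-\tfrac n2\hat E_k^0x .
\]
So $\hat E_k^0$ is nilpotent. A nilpotent operator that is self-adjoint for an anisotropic form is zero. Therefore $\hat Zx=0$ and $\hat Ex\in\Pi^{k+1}$. If $n=1$, then $\Pi^{k+1}=0$. If $n\ge2$, then $\hat ZL^{n-1}x=(n-1)L^{n-2}\hat Ex$, and hence
\[
(n-1)\,q_{k+1}(\hat Ex,\hat Ex)=\Q(\hat Ex,\hat ZL^{n-1}x)=-\Q(\hat E\hat Zx,L^{n-1}x)=0 .
\]
By anisotropy, $\hat Ex=0$.
\end{proof}

\subsection{The limit at $u=0$}
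By Proposition~\ref{prop:regular}, the lattice $\mathscr L=V[[u]]$ is stable under $\nabla$, $E$, and $\ell=L-E$. Set
\[
F_j=\{x\in M:u^{j-d}x\in\mathscr L\}.
\]
This is a finite increasing filtration of $M$ by graded subspaces, with $\ell F_j\subseteq F_j$ and $\eta F_j\subseteq F_{j+2}$. The lattice $\mathscr L$ lies between $u^cM[[u]]$ and $u^{-c}M[[u]]$ for large $c$, and $\nabla$ acts on the spaces $u^iM$ by the distinct scalars $i/2$. Since $\mathscr L$ is $\nabla$-stable, it consists exactly of the series $\sum_ju^{j-d}x_j$ with $x_j\in F_j$. We may therefore identify
\begin{equation}\label{eq:V}
V=\mathscr L/u\mathscr L=\bigoplus_jF_j/F_{j-1}.
\end{equation}
The constant terms of $\ell$ and $E$ become the operators $\bar\ell$ and $\bar\eta$ induced by $\ell$ and $\eta$, which raise $j$ by $0$ and $2$. In particular, $L=\bar\ell+\bar\eta$ on $V$. The constant term $Y$ of $Z$ is induced by $\nabla$, so it acts on $F_j/F_{j-1}$ as $(j-d)/2$. Finally, $\Q(u^{j-d}x,u^{j'-d}y)=u^{j+j'-2d}\Q(x,y)$, so the form on $V$ pairs the $j$-th piece with the $(2d-j)$-th piece by means of $\Q$, and is zero on the other pairs.

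\begin{proposition}\label{prop:limit}
The filtration $F$ is the perverse filtration of $\ell$, and $[\bar\eta,\Lambda]=2Y$.
\end{proposition}

\begin{proof}
Decompose each $F_j/F_{j-1}$ into strings for $\bar\ell$. For a string $S\subseteq F_j/F_{j-1}$ of this decomposition, put
\[
y_S=\frac{j-d}2,\qquad h_S=\frac{\operatorname{level}(S)-d}2,\qquad\delta_S=h_S-y_S .
\]
Then $Y$ acts on $S$ as $y_S$, and $\tr(H|_S)=2h_S\dim S$. Let $\Omega_0$ be the constant term of $\Omega$. The constant term of \eqref{eq:trace} reads
\begin{equation}\label{eq:limit}
\tr\Omega_0^2=\sum_S(y_S^2-y_Sh_S)\dim S=\sum_S\delta_S^2\dim S-\sum_S\delta_Sh_S\dim S .
\end{equation}

For $c\in\frac12\mathbb Z$, let $V_c$ be the sum of the strings with $\delta_S\le c$. The operator $\bar\eta$ raises $y$ by exactly one, and it raises $h$ by at most one, by Lemma~\ref{lem:P}(1). So $V_c$ is stable under $L=\bar\ell+\bar\eta$. By (HL) for $L$, we get $\dim V_c^k\le\dim V_c^{d-k}$ for $k\le d/2$. Therefore
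\[
G(c)=\sum_{\delta_S\le c}h_S\dim S=\tfrac12\tr(H|_{V_c})
\]
is nonnegative, and it vanishes for large $|c|$. Summation by parts gives
\[
-\sum_S\delta_Sh_S\dim S=\tfrac12\sum_cG(c)\ge0 .
\]
Thus \eqref{eq:limit} expresses $\tr\Omega_0^2$ as a sum of nonnegative rational numbers. By Lemma~\ref{lem:compact}, $\Omega_0=0$, which says that $[\bar\eta,\Lambda]=2Y$. It follows in turn that every $\delta_S$ is zero. So $F_j/F_{j-1}$ is pure of level $j$, and $F=P$ by Lemma~\ref{lem:P}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
By Proposition~\ref{prop:limit}, the identification \eqref{eq:V} carries $(V,\Q,L)$ to $(\Gr,\uQ,\ell+\eta*)$. This proves the assertion about definiteness. Let $\Lambda'$ be the component of $\Lambda$ that lowers $j$ by two. Taking components that preserve $j$ in $[\bar\eta,\Lambda]=2Y$ gives $[\bar\eta,\Lambda']=2Y$. Since $2Y$ acts on $\Gr^{\bullet,j}$ as $j-d$, the operators $\bar\eta,2Y,\Lambda'$ form an $\mathfrak{sl}_2$-triple, and (RHL) follows.
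\end{proof}

\begin{corollary}\label{cor:prim}
In case (a), the form $\uQ(x,\eta^{d-j}*y)$ on $\Prim^j_\eta$ satisfies (PD) in degree $j$, and $\ell$ is definite for it, with sign $\epsilon_i$ on each nonzero primitive subspace of degree $i$.
\end{corollary}

\begin{proof}
By (RHL), $\Prim^j_\eta$ is a $\Bbbk[\ell]$-module summand of $\Gr^{\bullet,j}$, so it is pure of level $j$. If $x\in\Prim^j_\eta$ has degree $i\le j/2$ and $\ell^{j-2i+1}x=0$, then
\[
(\ell+\eta*)^{d-2i+1}x=0,\qquad(\ell+\eta*)^{d-2i}x=\binom{d-2i}{d-j}\,\eta^{d-j}*\ell^{j-2i}x .
\]
So the primitive forms of $\ell$ are positive multiples of restrictions of those of $\ell+\eta*$. They are therefore definite with the stated signs, and (PD) follows from the Lefschetz decomposition.
\end{proof}

\section{Proof of the decomposition package}\label{sec:proof}

We return to real coefficients.

\subsection{Lines of definite operators}
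Let $(M,\Q)$ satisfy (PD). For an operator $a$ of degree one and $k<d/2$, let $\tau_k(a)$ be the determinant of $a^{d-2k}\colon M^k\to M^{d-k}$. A change of bases multiplies $\tau_k$ by a nonzero constant.

Let $\ell,\eta,b$ be commuting self-adjoint operators of degree one, and let $P$ be the perverse filtration of $\ell$. Suppose that $bP_j\subseteq P_{j+r}$ for all $j$, where $r\ge1$, and let $\bar b\colon\Gr^{\bullet,j}\to\Gr^{\bullet+1,j+r}$ be the induced operator. Identify $M$ with $\Gr$ by a homogeneous basis adapted to $P$, and let $\rho$ act on $\Gr^{\bullet,j}$ as $u^{j-d}$. Then
\[
\rho^{-1}(\ell+tu^rb+u^2\eta)\rho=\ell+t\bar b+(\eta*)+O(u).
\]
Taking determinants and using Lemma~\ref{lem:P}(3), we find
\begin{equation}\label{eq:scale}
\lim_{u\to0}u^{-2m_k}\,\tau_k(\ell+tu^rb+u^2\eta)=\tau_k(\ell+t\bar b+\eta*),\quad\text{where } m_k=\sum_j(d-j)\dim\Gr^{k,j}.
\end{equation}
In particular, $\tau_k(\ell+s\eta)$ vanishes to order at least $m_k$ at $s=0$. Under hypothesis (a) of Theorem~\ref{thm:ray}, the order is exactly $m_k$.

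\begin{lemma}\label{lem:lines}
Let $L,E$ be commuting self-adjoint operators of degree one such that $L+tE$ is definite for every $t\in\R$. Then $E=0$ in each of the following cases.
\begin{enumerate}
\item The polynomials $\tau_k(L+tE)$ are all constant.
\item The signs are not exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $E+sL=s(L+s^{-1}E)$ is definite for $s>0$, and $\tau_k(E+sL)$ is a constant multiple of $s^{(d-2k)\dim M^k}$. Hence $m_k=(d-2k)\dim M^k$ for the perverse filtration of $E$. Suppose that $E\ne0$, and let $k$ be the lowest degree on which it is nonzero. By self-adjointness, $k<d/2$. Every string of $E$ meeting degree $k$ starts in that degree, so its level is at least $2k$, and some such string has level greater than $2k$. This gives $m_k<(d-2k)\dim M^k$, a contradiction.

(2) Decompose $E$ as in \eqref{eq:tri} with respect to $L_t=L+tE$, and consider the functions of $t$
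\[
\lambda_k=\tr(E_{k+1}^-E_k^+)=\epsilon_k\epsilon_{k+1}\|E_k^+\|^2,\qquad\mu_k=\tr\big((E_k^0)^2\big)=\|E_k^0\|^2 .
\]
Here $\|\cdot\|$ is the Hilbert--Schmidt norm for the inner products $\epsilon_iq_i$. Let $n=d-2k\ge1$, and for $1\le r\le n$ let $S_r=(L_t^n)^{-1}L_t^{n-r}E^r\in\End(M^k)$. Identify $M^k$ with $\bigoplus_{i\le k}\Pi^i$ by powers of $L_t$. Then $S_1$ is the block tridiagonal matrix with blocks $E_i^+,E_i^0,E_i^-$, the block $E_k^+$ being omitted. If $n\ge2$, the diagonal blocks of $S_2$ are $E_{i+1}^-E_i^++(E_i^0)^2+E_{i-1}^+E_i^-$. Therefore
\begin{equation}\label{eq:concave}
\frac1n\frac{d^2}{dt^2}\log|\tau_k(L_t)|=(n-1)\tr S_2-n\tr S_1^2=(n-1)\lambda_k-2\sum_{i<k}\lambda_i-\sum_{i\le k}\mu_i .
\end{equation}
When $n=1$, the term with $S_2$ is absent and $\lambda_k=0$.

We show by induction on $k<d/2$ that $\lambda_k\ge0$ for all $t$. This is clear if $\epsilon_k\epsilon_{k+1}=1$. Otherwise $\lambda_k\le0$, so \eqref{eq:concave} and the induction hypothesis show that $\log|\tau_k(L_t)|$ is concave on $\R$. This forces the polynomial $\tau_k(L_t)$ to be constant, and then \eqref{eq:concave} gives $\lambda_i=\mu_i=0$ for all $i\le k$. This completes the induction.

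Since the signs are not exceptional, the second case applies to the largest $k<d/2$. So all $E_i^+$ and $E_i^0$ vanish, as do the adjoints $E_{i+1}^-$, and $E=0$.
\end{proof}

\subsection{Independence of $\ell$}
From now on, $M$, $B$, and $C$ are as in Section~\ref{sec:intro}. Fix $\eta\in\K_A$. For $\ell\in\overline{\K}_A$ and $s>0$ we have $\ell+s\eta\in\K_A$, so Theorem~\ref{thm:ray}(a) applies to $(\ell,\eta)$.

\begin{proof}[Proofs of Theorems~\ref{thm:P} and~\ref{thm:R}]
Let $\ell\in\K_B^\circ$, let $P$ be its perverse filtration, and let $b\in B^1$. Suppose that $bP_j\subseteq P_{j+r}$ for all $j$, with $r\ge1$. This holds for $r=2$. We show that $\bar b=0$, so that $r$ can be lowered by one.

For small $t$, the element $\ell+tb$ is generic. The ranks of the powers determine the strings, so $\ell+tb$ has the same numbers $m_k$ as $\ell$. Hence
\[
\tau_k(\ell+tb+s\eta)=s^{m_k}U_k(t,s)
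\]
for a polynomial $U_k$ with $U_k(0,0)\ne0$. By \eqref{eq:scale}, for every real $t$,
\[
\tau_k(\ell+t\bar b+\eta*)=\lim_{u\to0}U_k(tu^r,u^2)=U_k(0,0).
\]
Thus every operator $\ell+t\bar b+\eta*$ satisfies (HL) on $(\Gr,\uQ)$. It is definite for $t=0$, and so for all $t$. The operator $\bar b$ is self-adjoint and commutes with $\ell+\eta*$, so Lemma~\ref{lem:lines}(1) gives $\bar b=0$. We conclude that $B$ preserves $P$.

By Lemma~\ref{lem:split}, $M\simeq\Gr$ as graded $B$-modules. On each $\Gr^{\bullet,j}$, every power of $\ell$ has full rank in every degree. Any generic $\ell'\in B^1$ has the same ranks as $\ell$ on the direct sum, and hence on each summand. So $\Gr^{\bullet,j}$ is pure of level $j$ for $\ell'$, and $P$ is the perverse filtration of $\ell'$ by Lemma~\ref{lem:P}(2). This proves the first assertion of Theorem~\ref{thm:P}. Since $b*=0$ for $b\in B^1$, Theorem~\ref{thm:R} now follows from Theorem~\ref{thm:ray} and Corollary~\ref{cor:prim}.

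Finally, suppose that the signs are not exceptional, and let $\ell_0\in\K_B$. Write $*_0$ for the action of $A^1$ on the associated graded of the perverse filtration of $\ell_0$. For each real $t$, we have $\ell_0+s(\eta+t\ell)\in\K_A$ for small $s>0$, because $\K_B$ is open in $B^1$. By Theorem~\ref{thm:ray}, the operator $\ell_0+(\eta*_0)+t(\ell*_0)$ is definite with signs $\epsilon_k$ for every $t$. Lemma~\ref{lem:lines}(2) gives $\ell*_0=0$.

By Lemma~\ref{lem:split}, the $B$-module $M$ is a direct sum of shifts of the modules $\Prim^j_\eta$, so $\ell*_0=0$ also for each of these. The element $\ell_0+s\ell$ lies in $\K_B^\circ$ for all but finitely many $s>0$, so it is definite on $\Prim^j_\eta$ for small $s>0$, by Theorem~\ref{thm:R}. We may thus apply Theorem~\ref{thm:ray} to the pair $(\ell_0,\ell)$ on $\Prim^j_\eta$. Since $\ell*_0=0$, property (RHL) says that $\Prim^j_\eta$ is pure of level $j$ for $\ell_0$. Therefore the powers of $\ell_0$ and $\ell$ have the same ranks on $M$, and $\ell_0\in\K_B^\circ$.
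\end{proof}

\subsection{The indecomposable summands}
Let $\mathscr A^e$ be the class of finite-dimensional $\mathbb Z$-graded $C$-modules that admit a $C$-invariant symmetric form satisfying (PD) in degree $e$ for which every $\ell\in\K_B^\circ$ is definite. Shifting by $[-k]$ takes $\mathscr A^e$ to $\mathscr A^{e+2k}$.

\begin{lemma}\label{lem:semisimple}
A summand of a module in $\mathscr A^e$ belongs to $\mathscr A^e$, with the restricted form. A nonzero homomorphism between indecomposable modules in $\mathscr A^e$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $N\in\mathscr A^e$, and let $N'$ be a graded $C$-submodule that is pure of level $e$ for some $\ell\in\K_B^\circ$. The primitive subspaces of $N'$ lie in those of $N$, so they are definite. Hence the form is nondegenerate on $N'$, and $N=N'\oplus N'^\perp$ as $C$-modules. A summand of $N$ is pure of level $e$ for every $\ell\in\K_B^\circ$, which gives the first assertion.

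A homomorphism between modules in $\mathscr A^e$ commutes with $\ell$ and with the grading, and so with the $\mathfrak{sl}_2$-triple of $\ell$. Its kernel and image are therefore pure of level $e$, and hence are summands. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:R}, $\Prim^j_\eta\in\mathscr A^j$. By Lemma~\ref{lem:split}, the Krull--Schmidt theorem, and the minimality of $k(\alpha)$, the module $N_\alpha[-k(\alpha)]$ is a summand of some $\Prim^j_\eta$. Lemma~\ref{lem:semisimple} shows that $j=d(\alpha)+2k(\alpha)$ and $N_\alpha\in\mathscr A^{d(\alpha)}$. Taking $\Q_\alpha$ to be the restricted form gives (3) and (4).

By Lemma~\ref{lem:semisimple}, $\End_C(N_\alpha)$ is a division algebra, so it is $\R$, $\mathbb C$, or $\mathbb H$ by Frobenius' theorem. If $d(\alpha)=d(\beta)+2k$, a nonzero map $N_\alpha\to N_\beta[-k]$ is an isomorphism, which forces $k=0$ and $\alpha=\beta$. If $d(\alpha)<d(\beta)+2k$, there is no nonzero map, by Lemma~\ref{lem:P}(1). This proves (1).

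Any form as in (2) equals $\Q_\alpha(\varphi\,\cdot,\cdot)$ for a self-adjoint $\varphi\in\End_C(N_\alpha)$. The restriction of $\varphi$ to $N_\alpha^0$ is self-adjoint for the definite form $q_0$, so it has a real eigenvalue $c$. Then $\varphi-c$ is not invertible, so it is zero. This proves (2).
\end{proof}

\begin{remark}\label{rem:C}
Suppose that $C^1$ is spanned by elements of $\overline{\K}_A$, as in \cite[Theorem 1.12]{AHL}. Since $M\simeq\Gr$ over $C$, the rank argument in the proof of Theorem~\ref{thm:P} shows that every generic element of $C^1$ has perverse filtration $P$. We may therefore replace $B$ by the subalgebra generated by $C^1$. For signs that are not exceptional, Theorem~\ref{thm:D} then holds for every $\ell$ in the interior of $\overline{\K}_A\cap C^1$ in $C^1$.
\end{remark}

\begin{thebibliography}{CKS87}

\bibitem[AE26]{AE}
Y.~Ait Mohamed and A.~El-Baz, \emph{Lefschetz modules over noncommutative algebras}, arXiv:2612.19484.

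\bibitem[AHL25]{AHL}
O.~Amini, J.~Huh, and M.~Larson, \emph{A decomposition theorem for Lefschetz modules}, arXiv:2511.02026.

\bibitem[AIK20]{AIK}
N.~Altafi, A.~Iarrobino, and L.~Khatami, \emph{Complete intersection Jordan types in height two}, J. Algebra \textbf{557} (2020), 224--277.

\bibitem[CK82]{CK}
E.~Cattani and A.~Kaplan, \emph{Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure}, Invent. Math. \textbf{67} (1982), 101--115.

\bibitem[CKS87]{CKS}
E.~Cattani, A.~Kaplan, and W.~Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. \textbf{87} (1987), 217--252.

\bibitem[Del94]{Del}
P.~Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Motives, Proc. Sympos. Pure Math., vol.~55, Part 1, Amer. Math. Soc., 1994, 115--128.

\bibitem[Hu26]{Hu}
J.~Hu, \emph{On the kernels of Lefschetz operators}, arXiv:2610.12091.

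\bibitem[KK87]{KK}
M.~Kashiwara and T.~Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 345--407.

\bibitem[LZ26]{LZ}
E.~Li and W.~Zheng, \emph{Hodge--Riemann relations for nef bundles}, arXiv:2610.37650.

\bibitem[Pan99]{Pan}
D.~Panyushev, \emph{Nilpotent pairs in semisimple Lie algebras and their characteristics}, arXiv:math/9906049.

\bibitem[PP20]{PP}
S.~Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[Sch73]{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\end{thebibliography}

\end{document}
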